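\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\setlist[enumerate]{label=(\roman*),itemsep=0pt}
\newcommand{\claim}[1]{\par\medskip\noindent{\bf Claim #1}: }
\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{Characterization of Graphs with\\ Cohen--Macaulay Matching Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garst (1979) determined which complete bipartite graphs have a
Cohen--Macaulay matching complex. The same question has since been answered
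for complete graphs, Cameron--Walker graphs, graphs of girth at least $5$ and
graphs with matching number $2$. We answer it for all graphs, and thereby
characterize the Cohen--Macaulay line graphs. Here Cohen--Macaulay means
Cohen--Macaulay over every field; over a single field the answer is the same,
except possibly for components of order $7$. The characterization is expressed
by isolating forests, which generalize the isolating matchings used in the
study of equimatchable graphs. We deduce that the recognition problem is
coNP-complete, even for bipartite graphs, and that the matching complex of a
bipartite graph can be Cohen--Macaulay without being vertex decomposable.
\end{abstract}

\section{Introduction}

Graphs in this article are finite and simple. They may be disconnected or have
no vertices. For a graph $G$ and $S\subseteq V(G)$, we write $G[S]$ for the
subgraph induced by $S$, $G-S$ for the graph obtained by deleting $S$, and
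$N_G(S)$ for the set of vertices with a neighbor in $S$. For an edge $uv$, the
graph $G-uv$ is obtained by deleting this edge only. A set $F$ of edges
\emph{covers} the set $V(F)$ of their ends. The largest size of a matching of
$G$ is denoted by $\nu(G)$. We call $G$ \emph{equimatchable} if every maximal
matching has $\nu(G)$ edges, and \emph{factor-critical} if the deletion of any
one vertex leaves a graph with a perfect matching. The path of order $3$ is
denoted by $P_3$.

The \emph{matching complex} $\Delta(G)$ is the simplicial complex whose faces
are the matchings of $G$. It is pure exactly when $G$ is equimatchable, and the
link of a face $M$ is $\Delta(G-V(M))$. A complex is \emph{Cohen--Macaulay over
a field $\K$} if the link of each face, the empty face included, has no reduced
homology over $\K$ below its dimension. By Reisner's theorem \cite{Reisner},
this holds if and only if its Stanley--Reisner ring over $\K$ is
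Cohen--Macaulay. Such a complex is pure. A complex is \emph{Cohen--Macaulay} if
it is Cohen--Macaulay over every field.

The problem considered here is to characterize the graphs $G$ for which
$\Delta(G)$ is Cohen--Macaulay. Since $\Delta(G)$ is the independence complex
of the line graph of $G$, it is the problem of characterizing the line graphs
with Cohen--Macaulay edge ideals. The first result on it is due to Garst.

\begin{theorem}[\cite{Garst}]\label{garst}
For $1\le m\le n$, the complex $\Delta(K_{m,n})$ is Cohen--Macaulay if and only
if $n\ge 2m-1$.
\end{theorem}

Ziegler \cite{Ziegler} proved that these complexes are vertex decomposable, and
gave a sufficient condition which also applies to certain subgraphs of
$K_{m,n}$. Complete graphs were studied by de Alba et al.\ \cite{Alba}.
Nikseresht \cite{Nik} solved the problem for complete graphs, Cameron--Walker
graphs and graphs of girth at least $5$, and classified the Gorenstein matching
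complexes. Bayer, Goeckner and Jeli\'c Milutinovi\'c \cite{BGM} classified the
matching complexes that are homology manifolds. Prompted by a question in
\cite[Section~6]{BGM}, Goeckner et al.\ \cite{GHJR} determined the
Cohen--Macaulay matching complexes of dimension $1$ and the Buchsbaum ones of
dimension $2$. To our knowledge, the general problem has remained open, even
for bipartite graphs.

We approach it with the methods developed for equimatchable graphs. A matching
$M$ \emph{isolates} a vertex $v$ if it covers $N_G(v)$ but not $v$. It is a
\emph{minimal} matching isolating $v$ if none of its proper subsets does so. We
need the following results of Sumner and of Eiben and Kotrb\v{c}\'{\i}k.

\begin{theorem}[\cite{Sumner}]\label{sumner}
The connected equimatchable graphs with a perfect matching are $K_{2t}$ and
$K_{t,t}$, where $t\ge1$.
\end{theorem}

\begin{theorem}[\cite{Eiben}]\label{eiben}
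If $M$ is a minimal matching isolating a vertex $v$ of a $2$-connected
factor-critical equimatchable graph $G$, then $G-(V(M)\cup\{v\})$ is isomorphic
to $K_{2t}$ or $K_{t,t}$ for some $t\ge0$.
\end{theorem}

Isolating matchings go back at least to Kawarabayashi, Plummer and Saito
\cite{KPS}. Zhao, Zheng, Dong, Li and Ma \cite{Zhao} used them to complete the
characterization of equimatchable regular graphs. They fix a perfect matching
of $G-v$, reroute it along alternating paths, and exclude a configuration by
deleting a matching that leaves an impossible remainder. Their argument is the
starting point of this article. In our setting a remainder can also be
impossible because of its homology, and to detect this we allow a vertex to be
isolated by copies of $P_3$ as well as by edges. We use the following
terminology.

\begin{itemize}[itemsep=0pt]
\item A \emph{board} $\Gamma=(A,B)$ is a bipartite graph with a specified
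ordered bipartition. Isolated vertices and empty sides are allowed.

\item An \emph{assignment} of $\Gamma$ is a set $F\subseteq E(\Gamma)$ with at
most one edge at each vertex of $B$. The \emph{load} $d_F(a)$ of $a\in A$ is
the number of edges of $F$ at $a$. We say that $F$ \emph{encloses} $a\in A$ if
$N_\Gamma(a)\subseteq V(F)$.

\item An \emph{isolating forest} of $\Gamma$ is an assignment in which all
loads are at most $2$, every vertex of load $2$ is enclosed, and at least one
vertex of load $0$ is enclosed.

\item To attach a \emph{pendant triangle} at a vertex $b$ is to add two new
vertices, adjacent to each other and to $b$. To attach a \emph{cap} at a vertex
$a$ is to add a new triangle and join two or three of its vertices to $a$.

\item $\F$ is the family of graphs constructed as follows. Take a board
$\Gamma=(A,B)$ and a set $B_0\subseteq B$ such that the board $\Gamma-B_0$ has
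no isolating forest. Attach at least one pendant triangle at each vertex of
$B_0$, and any number of caps, possibly none, at each vertex of $A$.
\end{itemize}

An isolating forest with no vertex of load $2$ is just a matching that isolates
a vertex of $A$. The family $\F$ contains $K_2$. Taking $A=\emptyset$ and
$B=B_0=\{b\}$, we see that it also contains the \emph{friendship graphs}, which
consist of one or more triangles sharing a vertex $b$.

Our first result settles the bipartite case.

\begin{theorem}\label{main-board}
Let $\Gamma=(A,B)$ be a board and $\K$ a field. Then $\Gamma$ has no isolating
forest if and only if $\nu(\Gamma)=|A|$ and $\Delta(\Gamma)$ is Cohen--Macaulay
over $\K$.
\end{theorem}

The matching complex of a graph is Cohen--Macaulay over $\K$ if and only if
that of each component is (see Lemma~\ref{basic} (ii)). So the next theorem,
our main result, covers all graphs.

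\begin{theorem}\label{main}
Let $G$ be a connected graph with at least one edge. Then $\Delta(G)$ is
Cohen--Macaulay if and only if $G\in\F$ or $G$ is a Hamiltonian graph of order
$5$. The same equivalence holds over each fixed field $\K$, except possibly
when $\chr\K\ne3$ and $G$ is a $2$-connected factor-critical graph of order
$7$.
\end{theorem}

The exception cannot be dropped, as $\Delta(K_7)$ is Cohen--Macaulay over $\K$
exactly when $\chr\K\neq3$.

Lesk, Plummer and Pulleyblank \cite{Lesk} showed that the purity of $\Delta(G)$
can be tested in polynomial time. In contrast, unless
$\mathrm{P}=\mathrm{NP}$, the condition in Theorem~\ref{main} cannot be
replaced by one that can be tested in polynomial time.

\begin{theorem}\label{main-hard}
Deciding whether $\Delta(G)$ is Cohen--Macaulay, given the graph $G$, is
coNP-complete, even for bipartite $G$. The same is true over any fixed field.
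\end{theorem}

Section~\ref{sec2} expresses the Cohen--Macaulay property through a parameter
$\depth(G)$ and finds the effect of pendant triangles and caps on it.
Section~\ref{sec3}, which contains the main new argument, proves
Theorem~\ref{main-board}. Section~\ref{sec4} treats factor-critical graphs by
means of isolating matchings. Section~\ref{sec5} proves Theorems~\ref{main}
and~\ref{main-hard}.

\section{Properties of the depth}\label{sec2}

From now on, $\K$ is an arbitrary fixed field. Let $C(G)$ be the augmented
chain complex of $\Delta(G)$ over $\K$, graded so that a matching with $j$
edges has degree $j$. Let
\[
h_j(G)=\dim H_j(C(G))=\dim\rH_{j-1}(\Delta(G);\K),
\]
and define
\[
\depth(G)=\min\{|M|+j:\ M\text{ is a matching of }G,\ h_j(G-V(M))\ne0\}.
\]
By Hochster's formula this is the depth of the Stanley--Reisner ring, but we
only use the definition. For a maximal matching $M$, the graph $G-V(M)$ has no
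edges, and so $h_0(G-V(M))=1$. Thus $\depth(G)\le|M|\le\nu(G)$. As
Cohen--Macaulay complexes are pure, it follows that
\begin{equation}\label{eq-cm}
\Delta(G)\text{ is Cohen--Macaulay over }\K
\quad\Longleftrightarrow\quad \depth(G)=\nu(G).
\end{equation}
Note that $\depth(K_1)=0$ and $\depth(K_2)=\depth(K_3)=1$. The first lemma
records standard facts on links, joins and deletions.

\begin{lemma}\label{basic}
For any graph $G$,
\begin{enumerate}
\item $\depth(G-V(M))\ge\depth(G)-|M|$ for each matching $M$;
\item $\depth(G)=\depth(G_1)+\depth(G_2)$ if $G$ is the disjoint union of $G_1$
and $G_2$;
\item $\depth(G-v)\ge\depth(G)-1$ for each vertex $v$; and
\item $\depth(G)\ge\min\{\depth(G-uv),\,\depth(G-\{u,v\})+1\}$ for each edge
$uv$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) is immediate from the definition. (ii) follows from the K\"unneth formula,
since the chain complex of a disjoint union is the tensor product of those of
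its two parts.

(iii). Let $M$ be a matching of $G-v$ with $|M|+j<\depth(G)-1$, and let
$L=G-V(M)$. The quotient $C(L)/C(L-v)$ is the direct sum of the complexes
$C(L-\{u,v\})$ for $u\in N_L(v)$, with degrees raised by $1$. The long exact
sequence gives
\[
h_j(L-v)\le h_j(L)+\sum_{u\in N_L(v)}h_j(L-\{u,v\})=0.
\]

(iv). Let $d$ be the minimum in the statement, let $M$ be a matching of $G$
with $|M|+j<d$, and let $L=G-V(M)$. If $uv\in M$, then $h_j(L)=0$ because
$\depth(G-\{u,v\})\ge d-1$. If $uv\notin M$ but $M$ covers $u$ or $v$, then
$L=(G-uv)-V(M)$, and again $h_j(L)=0$. Otherwise, $C(L)/C(L-uv)$ is
$C(L-\{u,v\})$ with degrees raised by $1$, and
$h_j(L)\le h_j(L-uv)+h_{j-1}(L-\{u,v\})=0$.
\end{proof}

\begin{corollary}\label{only-edge}
Assume that $\depth(G)=\nu(G)$, and let $M$ be a matching of $G$. Every
component of $G-V(M)$ that has a perfect matching is isomorphic to $K_2$.
\end{corollary}

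\begin{proof}
Let $Q$ be such a component. Since $\nu(G-V(M))\le\nu(G)-|M|$,
Lemma~\ref{basic} (i) and (ii) give $\depth(Q)=\nu(Q)$. Hence $Q$ is
equimatchable, and it is $K_{2t}$ or $K_{t,t}$ by Theorem~\ref{sumner}. If
$t\ge2$, then deleting the ends of $t-2$ disjoint edges leaves $K_4$ or
$K_{2,2}$. Both have disconnected matching complexes, so
$\depth(Q)\le(t-2)+1<\nu(Q)$, a contradiction.
\end{proof}

\begin{lemma}\label{triangle}
Let $T$ be the vertex set of a triangle of $G$ which is either a pendant
triangle or a cap. Then $\depth(G)=\depth(G-T)+1$.
\end{lemma}

\begin{proof}
Let $d=\depth(G-T)$.

First let $T=\{b,x,y\}$ be a pendant triangle at $b$. The graph $G-\{b,x\}$
consists of $G-T$ and an isolated vertex, so $\depth(G)\le d+1$ by
Lemma~\ref{basic} (i). By Lemma~\ref{basic} (ii) and (iii), $\depth(G-b)=d+1$
and $\depth(G-\{b,u\})\ge d$ for all $u\in N_G(b)$. Delete all edges at $b$ and
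restore them one at a time. By Lemma~\ref{basic} (iv), the depth stays at least
$d+1$.

Now let $T$ be a cap at $a$. Deleting the edges between $a$ and $T$ gives a
graph of depth $d+1$. For $x\in T$, the graph $G-\{a,x\}$ is the disjoint union
of $(G-T)-a$ and $K_2$, so its depth is at least $d$. Restoring the deleted
edges one at a time, we get $\depth(G)\ge d+1$.

For the reverse inequality, choose a matching $M$ of $G-T$ and an integer $j$
with $|M|+j=d$ and $h_j(L-T)\ne0$, where $L=G-V(M)$. Let $e_1,e_2,e_3$ be the
edges of $G[T]$, and let $\Sigma_i$ be the complex of matchings $M'$ of $L$ for
which $M'\cup\{e_i\}$ is a matching. A matching containing no $e_i$ covers at
most one vertex of $T$. Hence $\Delta(L)=\Sigma_1\cup\Sigma_2\cup\Sigma_3$.
Each $\Sigma_i$ is a cone, and any two of them intersect in
$\Delta'=\Delta(L-T)$. Therefore
\[
\rH_j(\Delta(L))\cong H_j(\Delta(L),\Sigma_1)
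\cong H_j(\Sigma_2,\Delta')\oplus H_j(\Sigma_3,\Delta')
\cong\rH_{j-1}(\Delta')\oplus\rH_{j-1}(\Delta').
\]
Thus $h_{j+1}(L)\ne0$ and $\depth(G)\le d+1$.
\end{proof}

\begin{proposition}\label{reduce}
Let $\Gamma=(A,B)$ be a board and $B_0\subseteq B$. Let $G$ be obtained from
$\Gamma$ by attaching at least one pendant triangle at each vertex of $B_0$ and
any number of caps at vertices of $A$. If $\tau$ is the total number of pendant
triangles and caps attached, then
\[
\depth(G)=\depth(\Gamma-B_0)+\tau
\qquad\text{and}\qquad \nu(G)\le|A|+\tau .
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{triangle} to each cap and to one pendant triangle at each
vertex of $B_0$. What remains is $\Gamma-B_0$, together with one component
$K_2$ for each of the other pendant triangles. The equality now follows from
Lemma~\ref{basic} (ii). The inequality holds because each edge of $G$ meets $A$
or lies in one of the $\tau$ triangles.
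\end{proof}

\section{Results for bipartite graphs}\label{sec3}

In this section, $\Gamma=(A,B)$ is a board. As
$\depth(\Gamma)\le\nu(\Gamma)\le|A|$, Theorem~\ref{main-board} says that
$\depth(\Gamma)<|A|$ if and only if $\Gamma$ has an isolating forest.

\subsection{An isolating forest forces $\depth(\Gamma)<|A|$}

\begin{proposition}\label{necessary}
If $\Gamma$ has an isolating forest, then $\depth(\Gamma)<|A|$.
\end{proposition}

\begin{proof}
Let $F$ be an isolating forest, $a_0$ an enclosed vertex of load $0$, and
$a_1,\dots,a_s$ the vertices of load $2$, where $s\ge0$. For $1\le i\le s$, let
$a_iy_i$ and $a_iy_i'$ be the edges of $F$ at $a_i$. Write
$Y=\{y_1,\dots,y_s\}$ and $Y'=\{y'_1,\dots,y'_s\}$.

Let $M$ be the matching formed by the other edges of $F$, let $U$ be the set of
vertices of $A\setminus\{a_0\}$ with load $0$, and let
$L=\Gamma-(V(M)\cup U)$. Since $a_0,\dots,a_s$ are enclosed, each edge of $L$
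joins one of them to $Y\cup Y'$. Also $|M|+|U|=|A|-s-1$, so Lemma~\ref{basic}
(i) and (iii) give
\[
\depth(\Gamma)\le\depth(L)+|A|-s-1 .
\]
It suffices to show that $h_s(L)\ne0$. This is clear for $s=0$, so assume that
$s\ge1$.

Orient each matching of $L$ by listing its edges in the order of the indices of
the vertices $a_i$. A matching with $s$ edges misses exactly one $a_i$. Give it
the value $1$ if it matches $a_0,\dots,a_{i-1}$ into $Y$ and
$a_{i+1},\dots,a_s$ into $Y'$, and the value $0$ otherwise. This defines a
linear form $\varphi$ on the chains of degree $s$.

Let $M'$ be a matching of $L$ with $s+1$ edges. Assume that $\varphi$ is
nonzero on some term of $\partial M'$. Then, for some $t$, the matching $M'$
sends $a_0,\dots,a_{t-1}$ into $Y$ and $a_t,\dots,a_s$ into $Y'$. As
$|Y|=|Y'|=s$, we have $1\le t\le s$. Exactly two terms of $\partial M'$ have
nonzero value, namely those omitting the edge at $a_{t-1}$ or at $a_t$, and
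their signs are opposite. Hence $\varphi$ vanishes on all boundaries. However,
it takes the value $1$ on the cycle
\[
(a_1y'_1-a_1y_1)\wedge\dots\wedge(a_sy'_s-a_sy_s),
\]
where $\wedge$ denotes concatenation of oriented faces. Thus $h_s(L)\ne0$.
\end{proof}

\subsection{$\depth(\Gamma)<|A|$ forces an isolating forest}

A matching is an assignment whose loads are bounded above by $1$. We first
exchange these upper bounds for lower bounds. Homology under lower bounds will
give an assignment that encloses many vertices, and alternating paths will turn
it into an isolating forest.

The assignments of $\Gamma$ form a simplicial complex. Grade its augmented
chain complex over $\K$ by the number of edges. For a function
$\ell:A\to\Z$, let $C_\ell(\Gamma)$ be the quotient of this chain complex by
the subcomplex spanned by the assignments $F$ with $d_F(a)<\ell(a)$ for some
$a$. So $C_\ell(\Gamma)$ has as a basis the assignments with
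$d_F(a)\ge\ell(a)$ for all $a\in A$. For $R\subseteq A$, let $\ell_R$ be the
function equal to $2$ on $R$ and to $0$ on $A\setminus R$.

\begin{lemma}\label{exchange}
If $h_j(\Gamma)\ne0$, then $H_{j+|R|}(C_{\ell_R}(\Gamma))\ne0$ for some
$R\subseteq A$.
\end{lemma}

\begin{proof}
For disjoint sets $P,R\subseteq A$, let $C(P,R)$ be the subcomplex of
$C_{\ell_R}(\Gamma)$ spanned by the basis elements with load at most $1$ at
each vertex of $P$. Then $C(A,\emptyset)=C(\Gamma)$ and
$C(\emptyset,R)=C_{\ell_R}(\Gamma)$. For $a\in P$, the sequence
\[
0\longrightarrow C(P,R)\longrightarrow C(P\setminus\{a\},R)\longrightarrow
C(P\setminus\{a\},R\cup\{a\})\longrightarrow0
\]
is exact. Hence, if $H_{j+|R|}(C(P,R))\ne0$, then
\[
H_{j+|R|}(C(P\setminus\{a\},R))\ne0\quad\text{or}\quad
H_{j+|R|+1}(C(P\setminus\{a\},R\cup\{a\}))\ne0 .
\]
Start with $(P,R)=(A,\emptyset)$ and repeat this step until $P=\emptyset$.
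\end{proof}

The next proof pairs faces that differ in one fixed edge, a standard device in
the study of graph complexes; see \cite{Jonsson}.

\begin{lemma}\label{enclose}
Let $\ell:A\to\Z$. If $H_p(C_\ell(\Gamma))\ne0$, then $\Gamma$ has an
assignment $F$ such that
\begin{enumerate}
\item $F$ encloses every $a\in A$ with $d_F(a)\ge\ell(a)$; and
\item $\sum_{a\in A}\max\{d_F(a),\ell(a)\}\le p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|B|$. Assume first that every $a\in A$ with $\ell(a)\le0$
is an isolated vertex, as happens when $B=\emptyset$. Then $F=\emptyset$
satisfies (i). It also satisfies (ii), because $C_\ell(\Gamma)$ has a basis
element with $p$ edges.

Otherwise, choose an edge $ab$ with $a\in A$ and $\ell(a)\le0$. Let $D$ be the
subcomplex of $C_\ell(\Gamma)$ spanned by the basis elements which either
contain $ab$ or do not cover $b$. Since $\ell(a)\le0$, adding or removing $ab$
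does not affect whether the lower bounds hold. So $F\mapsto ab\wedge F$,
understood as $0$ when $ab\in F$, is a contracting homotopy of $D$. Hence
$H_p(C_\ell(\Gamma)/D)\ne0$.

Each basis element of $C_\ell(\Gamma)/D$ contains exactly one edge $ub$ with
$u\in N_\Gamma(b)\setminus\{a\}$, and the term of its boundary that omits $ub$
is zero in the quotient. Let $\ell^u$ be obtained from $\ell$ by decreasing
$\ell(u)$ by $1$. Deleting the edge at $b$ gives
\[
H_p(C_\ell(\Gamma)/D)\cong
\bigoplus_{u\in N_\Gamma(b)\setminus\{a\}}H_{p-1}(C_{\ell^u}(\Gamma-b)).
\]
Choose $u$ for which the summand is nonzero. Let $F'$ be the assignment of
$\Gamma-b$ given by the induction hypothesis for $\ell^u$ and $p-1$, and let
$F=F'\cup\{ub\}$. Then $d_F-\ell=d_{F'}-\ell^u$ and $F$ covers $b$, so (i)
holds. The sum in (ii) is larger by exactly $1$ than the sum for $F'$ and
$\ell^u$, so (ii) holds.
\end{proof}

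For an assignment $F$, let $z(F)$ be the number of enclosed vertices of load
$0$, and let
\[
\ex(F)=\sum_{a\in A}\max\{d_F(a)-2,0\}.
\]

\begin{lemma}\label{shift}
Assume that $\Gamma$ has an assignment $F$ which encloses every vertex of load
at least $2$ and satisfies $\ex(F)<z(F)$. Then $\Gamma$ has an isolating
forest.
\end{lemma}

\begin{proof}
Choose such an $F$ with $\ex(F)$ minimum, and let $a_0$ be an enclosed vertex
of load $0$. For distinct $u,w\in A$, write $u\to w$ if $d_F(w)\ge2$ and
$wb\in F$ for some $b\in N_\Gamma(u)$. Let $S$ consist of $a_0$ and all
vertices reachable from $a_0$ along these arrows. Every vertex of
$S\setminus\{a_0\}$ has load at least $2$, so $F$ encloses all vertices of $S$.

\claim{1} Every vertex of $S\setminus\{a_0\}$ has load exactly $2$.

Suppose that $a_0\to a_1\to\dots\to a_t$ is a path with $d_F(a_t)\ge3$. For
$1\le i\le t$, choose $b_i\in N_\Gamma(a_{i-1})$ with $a_ib_i\in F$. The $b_i$
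are distinct, since the $a_i$ are. Let $F'$ be obtained from $F$ by replacing
each $a_ib_i$ with $a_{i-1}b_i$. The assignments $F$ and $F'$ cover the same
vertices of $B$, and thus enclose the same vertices of $A$. The load of $a_0$
becomes $1$, the load of $a_t$ decreases by $1$, and no other load changes.
Hence $F'$ encloses every vertex of load at least $2$, and
$\ex(F')=\ex(F)-1<z(F)-1=z(F')$. This contradicts the choice of $F$, and
Claim~1 follows.

\medskip
Now delete from $F$ all edges at those vertices of $A\setminus S$ whose load is
at least $2$. By the definition of $S$, no deleted edge covers a neighbor of
$S$. So the vertices of $S$ remain enclosed, and all vertices of $A\setminus S$
now have load at most $1$. By Claim~1, the resulting assignment is an isolating
forest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-board}]
By \eqref{eq-cm} and Proposition~\ref{necessary}, it remains to find an
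isolating forest when $\depth(\Gamma)<|A|$. In this case there are a matching
$M$ and an integer $j<|A|-|M|$ with $h_j(\Gamma-V(M))\ne0$. If $F$ is an
isolating forest of $\Gamma-V(M)$, then $F\cup M$ is one of $\Gamma$. We may
therefore assume that $M=\emptyset$, so that $h_j(\Gamma)\ne0$ and $j<|A|$.

Let $R$ be given by Lemma~\ref{exchange}, and let $F$ be given by
Lemma~\ref{enclose} for $\ell=\ell_R$ and $p=j+|R|$. Then $F$ encloses every
vertex of $A\setminus R$ and every vertex of load at least $2$. Since
$p<2|R|+|A\setminus R|$, Lemma~\ref{enclose} (ii) yields
\begin{equation}\label{eq-count}
\sum_{a\in R}\max\{d_F(a)-2,0\}+\sum_{a\in A\setminus R}(d_F(a)-1)<0 .
\end{equation}
A vertex of $A\setminus R$ with load $0$ contributes $-1$ to the second sum and
is counted by $z(F)$. Any other vertex $a$ of $A\setminus R$ contributes at
least $\max\{d_F(a)-2,0\}$. So \eqref{eq-count} gives $\ex(F)<z(F)$, and
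Lemma~\ref{shift} completes the proof.
\end{proof}

The board $K_{m,n}$ with $|A|=m\ge1$ has an isolating forest exactly when
$n\le2(m-1)$, so Theorem~\ref{garst} is a special case. We also obtain a
sufficient condition of Hall type.

\begin{corollary}\label{hall}
If $|N_\Gamma(S)|\ge|S|+|A|-1$ for every nonempty $S\subseteq A$, then
$\Delta(\Gamma)$ is Cohen--Macaulay.
\end{corollary}

\begin{proof}
Suppose that $F$ is an isolating forest. Let $S$ consist of one enclosed vertex
of load $0$ and all vertices of load $2$. Then
$|N_\Gamma(S)|\le|F|\le2(|S|-1)+|A\setminus S|=|S|+|A|-2$, a contradiction.
\end{proof}

A vertex decomposable complex \cite{PB} other than a simplex has a
\emph{shedding vertex}, that is, a vertex such that every facet of its deletion
is a facet of the whole complex. By \cite{Garst,Ziegler}, the complex
$\Delta(K_{m,n})$ is vertex decomposable whenever it is Cohen--Macaulay. This
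does not extend to all bipartite graphs.

\begin{corollary}\label{notvd}
For $m\ge4$, let $\Gamma_m$ be obtained from $K_m$ by subdividing each edge
once and adding a vertex $c$ adjacent to the $m$ original vertices. Then
$\Delta(\Gamma_m)$ is Cohen--Macaulay but not vertex decomposable.
\end{corollary}

\begin{proof}
Let $A$ be the set of original vertices. A set of $s\ge1$ vertices of $A$ has
$1+\sum_{i=1}^s(m-i)$ neighbors. This is at least $s+m-1$ when $s<m$, and also
when $s=m$ because $m\ge4$. Thus Corollary~\ref{hall} applies.

Let $ab$ be any edge, where $a\in A$. Match each $a'\in A\setminus\{a\}$ to the
vertex subdividing $aa'$, unless that vertex is $b$, in which case match $a'$
to $c$. This matching covers $A\setminus\{a\}$ and
$N_{\Gamma_m}(a)\setminus\{b\}$, but neither $a$ nor $b$. It is maximal in
$\Gamma_m-ab$ and not in $\Gamma_m$. Hence $\Delta(\Gamma_m)$ has no shedding
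vertex.
\end{proof}

\section{Results for factor-critical graphs}\label{sec4}

We need the following facts, which come from the work of Bouc \cite{Bouc}. In
this form they are Theorem~1.3 and Lemma~2.5 in the arXiv version of Shareshian
and Wachs \cite{SW}.

\begin{theorem}[\cite{Bouc,SW}]\label{bouc}
The group $\rH_1(\Delta(K_7);\Z)$ has order $3$, and $\rH_2(\Delta(K_9);\Z)$ is
infinite. For $(n,t)\in\{(7,2),(9,3)\}$, the group
$\rH_{t-1}(\Delta(K_n);\Z)$ is generated by the classes of the cycles
\begin{equation}\label{eq-cycle}
(x_1y_1-x_1y_1')\wedge\dots\wedge(x_ty_t-x_ty_t'),
\end{equation}
where $y_1x_1y_1',\dots,y_tx_ty_t'$ are vertex-disjoint copies of $P_3$ in
$K_n$.
\end{theorem}

The symmetry argument in the next proof is also taken from \cite{SW}.

\begin{corollary}\label{paths}
Let $L$ be a graph.
\begin{enumerate}
\item If $L$ has order $9$ and contains three vertex-disjoint copies of $P_3$,
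then $h_3(L)\ne0$.
\item If $L$ has order $7$ and contains two vertex-disjoint copies of $P_3$,
and $\chr\K=3$, then $h_2(L)\ne0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $(n,t)$ be $(9,3)$ or $(7,2)$, respectively. In both cases
$\rH_{t-1}(\Delta(K_n);\Z)\otimes\K$ is a nonzero subspace of
$\rH_{t-1}(\Delta(K_n);\K)$. It is spanned by the cycles \eqref{eq-cycle},
which the symmetric group permutes transitively. So none of them is a boundary
over $\K$ in $\Delta(K_n)$. One of them lies in the subcomplex $\Delta(L)$, and
it is not a boundary there either.
\end{proof}

\begin{proposition}\label{critical}
Let $G$ be a factor-critical graph of order $n\ge3$ with $\depth(G)=\nu(G)$.
Then one of the following holds:
\begin{enumerate}
\item $G$ is a friendship graph;
\item $n=5$ and $G$ is Hamiltonian; or
\item $n=7$, $G$ is $2$-connected and $\chr\K\ne3$.
\end{enumerate}
\end{proposition}

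\begin{proof}
Being factor-critical, $G$ is connected, has minimum degree at least $2$, and
satisfies $n=2m+1$, where $m=\nu(G)$. By \eqref{eq-cm}, $G$ is equimatchable.

\claim{1} If $G$ has a cut-vertex $v$, then (i) holds.

Let $Q$ be a component of $G-v$, and let $u$ be a neighbor of $v$ outside $Q$.
Then $Q$ has a perfect matching and is a component of $G-\{u,v\}$. By
Corollary~\ref{only-edge}, $Q\cong K_2$. Both vertices of $Q$ have degree at
least $2$ in $G$, so both are adjacent to $v$. Claim~1 follows.

\medskip
Assume from now on that $G$ is $2$-connected. If $n=3$, then (i) holds. If
$n=5$, then $G$ has no independent set of size $3$, since deleting a vertex
outside such a set would leave no perfect matching. A $2$-connected graph with
independence number at most $2$ is Hamiltonian \cite{CE}, so (ii) holds. Thus
we may assume that $m\ge3$.

\claim{2} For each vertex $v$ and each perfect matching $M^v$ of $G-v$, at most
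one edge of $M^v$ has no end in $N_G(v)$. In particular, $G$ has minimum degree
at least $m-1$.

The edges of $M^v$ that meet $N_G(v)$ form a minimal matching $M$ isolating
$v$. If $M\ne M^v$, then by Theorem~\ref{eiben}, the ends of the edges of
$M^v\setminus M$ induce a single component of $G-V(M)$. This component is $K_2$
by Corollary~\ref{only-edge}. Claim~2 follows.

\medskip
Fix $v$ and $M^v$, and note that $G-v$ is connected.

\claim{3} If $m=3$, then $\chr\K\ne3$, so (iii) holds.

As $G-v$ is connected, we can write $M^v=\{e_1,e_2,e_3\}$ so that $G$ has an
edge between $e_1$ and $e_2$ and an edge between $e_2$ and $e_3$. By Claim~2
and symmetry, we may assume that $v$ has a neighbor in $e_1$. Then $v$ and
$e_1$ give one copy of $P_3$, while $e_2$ and $e_3$ give another. Since
$\depth(G)=3$, we have $h_2(G)=0$. Claim~3 now follows from
Corollary~\ref{paths} (ii).

\medskip
It remains to exclude $m\ge4$. Suppose that $m\ge4$. By Claim~2, we can choose
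$e\in M^v$ such that $v$ has a neighbor in every edge of $M^v\setminus\{e\}$.

\claim{4} There is a path of order $6$ whose first, third and fifth edges
belong to $M^v$ and include $e$.

For a vertex $x\ne v$, let $\Lambda(x)$ be the set of edges of $M^v$ which
contain a neighbor of $x$ but do not contain $x$. As $G$ has minimum degree at
least $3$, each $\Lambda(x)$ is nonempty. If $xy\in M^v$, $f\in\Lambda(x)$,
$f'\in\Lambda(y)$ and $f\ne f'$, then $f$, $xy$ and $f'$ are the first, third
and fifth edges of a path.

Write $e=xy$. By this observation, we are done unless
$\Lambda(x)=\Lambda(y)=\{e'\}$ for some edge $e'=x'y'$. In that case
$\Lambda(x')\cup\Lambda(y')$ contains $e$, say $e\in\Lambda(x')$. It also
contains an edge other than $e$, because $G-v$ is connected and has more than
four vertices. If $\Lambda(y')$ contains such an edge, the observation applies
to $e'$ with $f=e$. Otherwise $\Lambda(y')=\{e\}$ and $\Lambda(x')$ contains
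such an edge, and the observation applies to $e'$ with $f'=e$. Claim~4 follows.

\medskip
The path in Claim~4 contains two vertex-disjoint copies of $P_3$. Since
$m\ge4$, some edge $g\in M^v$ is disjoint from this path. As $g\ne e$, the
vertex $v$ and the edge $g$ give a third copy of $P_3$. Let $M$ consist of the
remaining $m-4$ edges of $M^v$. By Corollary~\ref{paths} (i),
$h_3(G-V(M))\ne0$. Hence $\depth(G)\le(m-4)+3<\nu(G)$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{main-hard}}\label{sec5}

We use the Gallai--Edmonds theorem in the following form; see
\cite[Section~3.2]{LP}. Let $D$ be the set of vertices of $G$ missed by some
maximum matching, $A=N_G(D)\setminus D$, and $W=V(G)\setminus(A\cup D)$. Then
each component of $G[D]$ is factor-critical. Moreover, every maximum matching
consists of a perfect matching of $G[W]$, a matching missing exactly one vertex
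in each component of $G[D]$, and a matching of all vertices of $A$ into
distinct components of $G[D]$.

The first half of the next proof follows the analysis of equimatchable graphs
in \cite{Lesk}.

\begin{lemma}\label{gallai}
Let $G$ be a connected graph with $\depth(G)=\nu(G)$ which has no perfect
matching and is not factor-critical. Then $G\in\F$.
\end{lemma}

\begin{proof}
Let $D$, $A$ and $W$ be as above. Since $G$ is equimatchable, each matching
extends to a maximum matching. Hence $N_G(A)\subseteq D$, and no edge joins $W$
to $A\cup D$. As $G$ is connected and $D\ne\emptyset$, we have $W=\emptyset$.
As $G$ is not factor-critical, we have $A\ne\emptyset$.

Let $Q$ be a component of $G[D]$, and let $E_Q$ be the nonempty set of edges
between $A$ and $Q$. No maximum matching contains two edges of $E_Q$. So any
two edges of $E_Q$ meet, and $E_Q$ is the edge set of a star.

\claim{1} If $|V(Q)|>1$ and $x\in V(Q)$ has a neighbor $a\in A$, then $Q$ is a
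friendship graph whose triangles all contain $x$.

Every edge of $E_Q$ meets $\{a,x\}$, so $Q-x$ is a union of components of
$G-\{a,x\}$. It has a perfect matching, and so each of its components is $K_2$
by Corollary~\ref{only-edge}. Since $Q$ has minimum degree at least $2$,
Claim~1 follows.

\medskip
If at least two vertices of $Q$ have neighbors in $A$, then the center of the
star lies in $A$, and Claim~1 applied to two such vertices shows that $Q$ is a
triangle. So $Q$ is a cap. Otherwise exactly one vertex $x$ of $Q$ has
neighbors in $A$. In this case put $x$ into $B$, and put it also into $B_0$ if
$|V(Q)|>1$.

By Claim~1, $G$ is obtained from the board $\Gamma=G[A\cup B]$ as in
Proposition~\ref{reduce}. The Gallai--Edmonds theorem gives $\nu(G)=|A|+\tau$.
Hence $\depth(\Gamma-B_0)=|A|$ by Proposition~\ref{reduce}, and $\Gamma-B_0$
has no isolating forest by Proposition~\ref{necessary}.
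\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\K$ be any field. If $G\in\F$, then Theorem~\ref{main-board} and
Proposition~\ref{reduce} give $\depth(G)=|A|+\tau\ge\nu(G)$, so $\Delta(G)$ is
Cohen--Macaulay over $\K$.

Let $G$ have order $5$ and a Hamiltonian cycle. The edges of this cycle form a
$5$-cycle in $\Delta(G)$, and each chord is disjoint from one of them. Thus
$\Delta(G)$ is connected and has dimension $1$, so it is Cohen--Macaulay over
$\K$.

Conversely, assume that $\Delta(G)$ is Cohen--Macaulay over $\K$. If $G$ has a
perfect matching, then $G\cong K_2\in\F$ by Corollary~\ref{only-edge} with
$M=\emptyset$. If $G$ has no perfect matching and is not factor-critical, then
$G\in\F$ by Lemma~\ref{gallai}. If $G$ is factor-critical, then by
Proposition~\ref{critical}, either $G\in\F$, or $G$ is Hamiltonian of order
$5$, or we are in the exceptional case of the theorem. This proves the
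statement for a fixed field.

There is no exceptional case when $\chr\K=3$. Hence the statement over all
fields follows.
\end{proof}

For regular graphs, the list is much shorter than the list of equimatchable
graphs in \cite{Zhao}.

\begin{corollary}\label{regular}
The connected regular graphs of positive degree with a Cohen--Macaulay matching
complex are $K_2$, $K_3$, $C_5$ and $K_5$.
\end{corollary}

\begin{proof}
The regular Hamiltonian graphs of order $5$ are $C_5$ and $K_5$. Let $G\in\F$
be connected and regular of positive degree. A pendant triangle forces
$G\cong K_3$. A cap forces $G\cong K_4$, contrary to
Corollary~\ref{only-edge}. If there is neither, then $G$ is regular and
bipartite. It then has a perfect matching, so $G\cong K_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-hard}]
We first show that the problem is in coNP. It suffices to consider a connected
graph $G$ of order at least $8$. If $G$ has a perfect matching or is
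factor-critical, then $\Delta(G)$ is Cohen--Macaulay exactly when $G$ is a
friendship graph. Otherwise, compute the Gallai--Edmonds decomposition in
polynomial time, and test whether $G$ arises from a board $\Gamma$ and a set
$B_0$ as in the proof of Lemma~\ref{gallai}. If it does not, the answer is
negative. If it does, the answer is negative exactly when $\Gamma-B_0$ has an
isolating forest, and such a forest is a certificate.

For hardness, we reduce from the NP-complete problem of deciding whether a
graph $J$ has a clique of size $q$ \cite{Karp}. Let $\mu=|E(J)|$,
$p=\binom q2$ and $\lambda=2\mu+1$. We may assume that $q\ge3$ and $\mu\ge p$.
Construct a board $\Gamma=(A,B)$ with $A=E(J)\cup Z$, where $Z$ is a set of
$q\lambda$ new vertices. The set $B$ consists of
\begin{itemize}[itemsep=0pt]
\item a set $X$ of $\mu+p-2$ vertices, each adjacent to all of $E(J)$;
\item for each $v\in V(J)$, a set $Y_v$ of $\lambda$ vertices, each adjacent to
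all of $Z$ and to the members of $E(J)$ incident with $v$; and
\item three vertices of degree $1$ adjacent to each vertex of $Z$.
\end{itemize}
Since $|X|\ge\mu$, we have $\nu(\Gamma)=|A|$. By Theorem~\ref{main-board}, the
next two claims show that, over any field, $\Delta(\Gamma)$ is Cohen--Macaulay
if and only if $J$ has no clique of size $q$.

\claim{1} If $J$ has a clique $Q$ of size $q$, then $\Gamma$ has an isolating
forest.

Let $S=E(J[Q])$ and $a_0\in S$. Distribute $X$ over $E(J)\setminus\{a_0\}$,
giving two vertices to each member of $S\setminus\{a_0\}$ and one to each
member of $E(J)\setminus S$. This is possible as $2(p-1)+(\mu-p)=|X|$. Match
$Z$ onto $\bigcup_{v\in Q}Y_v$. The resulting assignment encloses all vertices
of $S$, so it is an isolating forest.

\claim{2} If $\Gamma$ has an isolating forest $F$, then $J$ has a clique of
size $q$.

Let $S$ consist of one enclosed vertex of load $0$ and all vertices of load
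$2$. An enclosed vertex of $Z$ would have load at least $3$. Hence
$S\subseteq E(J)$, and the loads on $Z$ are at most $1$. Since $F$ covers $X$,
\[
\mu+p-2\le2(|S|-1)+(\mu-|S|),
\]
so $|S|\ge p$. Moreover, $F$ covers $Y_v$ for each end $v$ of an edge in $S$,
while $|F|\le2\mu+q\lambda<(q+1)\lambda$. Thus the edges in $S$ have at most
$q$ ends in total. As $|S|\ge\binom q2$, these ends form a clique of size $q$.
\end{proof}

\section{Remarks and Problems}

Theorem~\ref{main} determines all matching complexes that are Cohen--Macaulay
over every field, and shows that it is enough to test one field of
characteristic $3$. For a single field of another characteristic it leaves out
finitely many connected graphs, namely the $2$-connected factor-critical graphs
of order $7$. We have not listed which of these have Cohen--Macaulay matching
complexes over such a field. Each of them is decided by the Buchsbaum condition
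studied in \cite{GHJR} together with the groups $\rH_0$ and $\rH_1$ of a
subcomplex of $\Delta(K_7)$.

Shellability lies between vertex decomposability and the Cohen--Macaulay
property, and Corollary~\ref{notvd} shows that these two properties differ for
matching complexes. Our proof of Theorem~\ref{main-board} is homological and
does not produce a shelling. We do not know whether $\Delta(\Gamma)$ is
shellable for every board $\Gamma$ without an isolating forest. It would also
be of interest to characterize the graphs whose matching complexes are vertex
decomposable.

\end{document}
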